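\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\IBL}{IBL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\BVi{\BV_\infty}
\def\Li{L_\infty}
\def\g{\mathfrak g}
\def\fL{\mathfrak L}
\def\cB{\mathcal B}
\def\cBi{\mathcal B_\infty}
\def\cLi{\mathcal L_\infty}
\def\cX{\mathcal X}
\def\Wi{[W^{-1}]}

\newcommand{\abs}[1]{{\lvert#1\rvert}}

\begin{document}

\title[Rectification of $\BVi$-morphisms]{Rectification of
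  $\BVi$-morphisms and the BV formalism for $\Li$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Commutative $\BVi$-algebras with $\BVi$-morphisms are shown to have
  the same homotopy theory as dg BV algebras with ordinary
  homomorphisms. Mapping spaces out of an algebra whose classical
  limit is a Sullivan algebra are computed by the morphisms of
  Cieliebak and Latschev. The correspondence of Bashkirov and Voronov
  between $\Li$- and $\BVi$-algebras thereby becomes an adjunction
  between the homotopy theories of dg Lie and dg BV algebras. This
  adjunction is proved to be comonadic, which describes the category
  of $\Li$-algebras in BV terms with no freeness or purity hypothesis.
  The $\BVi$-algebra $S(\g[-1])$ is also shown to determine $\g$, both
  up to isomorphism and up to quasi-isomorphism.
\end{abstract}

\maketitle

\section*{Introduction}

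The Chevalley-Eilenberg chains of an $\Li$-algebra $\g$ carry a
product as well as a coproduct. With respect to the product, the
differential is a series of differential operators of increasing
order, and $S(\g[-1])$ becomes a commutative homotopy
Batalin-Vilkovisky ($\BVi$) algebra. Bashkirov and Voronov proved two
theorems about this construction. By \cite[Theorem~4.8]{bv}, it
identifies $\Li$-algebras with the $\BVi$-algebras that are free and
\emph{pure}, provided that the morphisms are required to be pure as
well. By \cite[Theorem~5.1]{bv}, $\BVi$-morphisms from $S(\g[-1])$ to
a $\BVi$-algebra $V$ correspond to $\Li$-morphisms from $\g$ to
$V[[\hbar]][1]$ with its higher derived brackets. Purity depends on a
choice of generators, and neither theorem addresses
quasi-isomorphisms. Our aim is to determine the homotopy theory of
\emph{all} commutative $\BVi$-algebras and to prove versions of both
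theorems in it, without freeness or purity.

The first main result, Theorem~\ref{rect}, says that after
quasi-isomorphisms are inverted, the category of $\BVi$-algebras and
$\BVi$-morphisms is equivalent, as an $\infty$-category, to that of
differential graded (dg) BV algebras and ordinary homomorphisms. In
particular, a $\BVi$-quasi-isomorphism between dg BV algebras can
always be replaced with a zigzag of ordinary ones, and the bijection
of Bashkirov and Voronov underlies an adjunction between the homotopy
theories of dg Lie and dg BV algebras. The second result,
Theorem~\ref{maps}, goes in the opposite direction: if the classical
limit of the source is a Sullivan algebra, then every zigzag is
represented by a single $\BVi$-morphism, uniquely up to homotopy. The
third, Theorem~\ref{comonadic}, takes the place of purity. It says
that $\Li$-algebras are precisely the coalgebras over the comonad of
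the adjunction, both before and after localization, and that two
$\Li$-algebras are (quasi-)isomorphic as soon as their $\BVi$-algebras
are, by arbitrary $\BVi$-morphisms. Examples show that ``Sullivan''
cannot be weakened to ``free'' and that the functor $\g \mapsto
S(\g[-1])$ is not full, even up to homotopy.

Commutative $\BVi$-algebras are due to O.~Kravchenko
\cite{kravchenko}. Their morphisms were defined by K.~Cieliebak and
J.~Latschev \cite{cl} for a free source. M.~Markl and A.~Voronov
\cite{mv} embedded these morphisms in a larger, homotopically trivial
category, and pointed out that quantized deformation theory calls for
a homotopy category of dg BV and $\BVi$-algebras. The general
definition used here was found by J.-S.~Park \cite{park} and
R.~Bandiera \cite{bandiera}. Combined with \cite{bv}, it already gives
an adjunction of ordinary categories, and we claim no novelty for that
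step. H.~Wen \cite{wen} has recently applied these morphisms to
Frobenius manifolds.

The closest result to Theorem~\ref{rect} known to us is that of
R.~Campos, S.~Merkulov and T.~Willwacher \cite{cmw}: the operad of
commutative $\BVi$-algebras is quasi-isomorphic to the BV operad. This
rectifies algebras and their strict morphisms, whereas
$\BVi$-morphisms are not morphisms of algebras over that operad.
Rectification is also known for operadic $\infty$-morphisms
\cite{gctv,bellier}, which are defined differently. The Koszul duality
between $k[[\hbar]]$ and the exterior algebra on the BV operator,
which underlies our construction, was used by D.~Butson \cite{butson}
to relate framed little disks to Beilinson-Drinfeld algebras. For the
latter, the enveloping adjunction is due to A.~Beilinson and
V.~Drinfeld \cite[4.1.8]{bd}, and its derived version to O.~Gwilliam
and R.~Haugseng \cite{gh}. Homotopies and homotopy transfer for
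$\IBL_\infty$-algebras were developed by Cieliebak, Fukaya and
Latschev \cite{cfl}, and transfer of $\BVi$ structures along a special
class of contractions by Bandiera \cite{bandiera}.

Sections~\ref{s-bv} and~\ref{s-adj} set up the category and the
adjunction. The rectification theorem is proved in
Section~\ref{s-rect}. Mapping spaces and homotopy transfer are the
subject of Section~\ref{s-maps}, and purity is removed in
Section~\ref{s-pure}.

\subsection*{Conventions and notation}

The ground field $k$ has characteristic zero. Gradings are by
$\mathbb Z$, with no boundedness assumptions, differentials have
degree one, and $V[n]^p = V^{n+p}$. The symbol $\pm$ stands for the
Koszul sign. An \emph{algebra} is unital and graded commutative. The
variable $\hbar$ has degree $2$, and $V[[\hbar]]^p = \prod_{i \ge 0}
\hbar^i V^{p-2i}$. Unless we restrict scalars to $k$, maps between
modules of this form are continuous and $k[[\hbar]]$-linear, and we
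expand them as $f = \sum_{w \ge 0} \hbar^w f_w$. Given elements $a_1,
\dots, a_n$ and a subset $B$ of $[n] = \{1, \dots, n\}$, we write
$\mathbf a_B$ for the list $(a_i)_{i \in B}$ and $a_B$ for its
product.

For a category $\mathcal C$ with weak equivalences, $\mathcal C\Wi$
denotes its localization as an $\infty$-category \cite{cisinski}, and
$\Ho \mathcal C$ the homotopy category. Functors preserving weak
equivalences descend to the localizations. So do natural
transformations between them, and natural weak equivalences become
equivalences.

\section{Homotopy BV algebras and their morphisms}
\label{s-bv}

\begin{df}
  A \emph{$\BVi$-algebra} is an algebra $V$ with an operator $\Delta =
  \sum_{n \ge 1} \hbar^{n-1} \Delta_n$ of degree one on $V[[\hbar]]$
  such that $\Delta_n$ is a differential operator of order $\le n$ on
  $V$, $\Delta(1) = 0$, and $\Delta^2 = 0$. We also write $d$ for
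  $\Delta_1$ and call the dg algebra $(V,d)$ the \emph{classical
    limit}. If $\Delta_n = 0$ for $n \ge 3$, then $V$ is a \emph{dg BV
    algebra}.
\end{df}

Let $\Delta$ be any operator with $\Delta(1) = 0$, and let $f:
V[[\hbar]] \to V'[[\hbar]]$ be a map of degree zero with $f(1) = 1$.
The \emph{Koszul brackets} $\Phi_n(\Delta)$ and the \emph{cumulants}
$\kappa_n(f)$ are the symmetric multilinear maps defined recursively
by
\begin{align}
\label{koszul}
\Delta(a_1 \cdots a_n) &= \sum_{\emptyset \ne B \subset [n]} \pm
\Phi_{\abs B}(\Delta)(\mathbf a_B)\, a_{[n] \setminus B},\\
\label{cumulant}
f(a_1 \cdots a_n) &= \sum_{\pi} \pm \prod_{B \in \pi}
\kappa_{\abs B}(f)(\mathbf a_B),
\end{align}
where $\pi$ runs over the partitions of $[n]$. The condition on the
orders of the $\Delta_n$ says exactly that $\Phi_n(\Delta) \equiv 0
\pmod{\hbar^{n-1}}$ for all $n$. When it holds, we set $L_n :=
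\hbar^{1-n} \Phi_n(\Delta)$.

\begin{df}[Park \cite{park}, Bandiera \cite{bandiera}]
  The map $f$ is \emph{admissible} if $\kappa_n(f) \equiv 0
  \pmod{\hbar^{n-1}}$ for all $n$. A \emph{$\BVi$-morphism} $(V,
  \Delta) \to (V', \Delta')$ is an admissible map $f$ with $\Delta' f
  = f \Delta$. It is \emph{strict} if $f = f_0$, and it is a
  \emph{weak equivalence}, or a \emph{$\BVi$-quasi-isomorphism}, if
  $f_0$ is a quasi-isomorphism of the classical limits.
\end{df}

Note that $f_0$ is always a homomorphism of dg algebras. A strict
morphism is thus an algebra homomorphism commuting with each
$\Delta_n$.

Generating functions will take care of the signs. A \emph{point} of a
graded vector space $U$ is an element $s$ of degree $2$ in
$\mathfrak m \otimes U[[\hbar]]$, where $\mathfrak m$ is the maximal
ideal of a finite-dimensional local algebra with residue field $k$.
For a sequence of symmetric multilinear maps $\varphi_n$, $n \ge 1$,
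on $U$, put
\[
\varphi(s) := \sum_{n \ge 1} \frac{1}{n!} \varphi_n(s, \dots, s),
\qquad D\varphi(s; v) := \sum_{n \ge 0} \frac{1}{n!} \varphi_{n+1}(v,
s, \dots, s).
\]
One recovers $\varphi_n(u_1, \dots, u_n)$ by taking $s = \sum t_i u_i$
with $t_i^2 = 0$. Let $f_*$ denote the sequence $\hbar^{1-n}
\kappa_n(f)$. With $\hbar$ inverted, Equations \eqref{koszul} and
\eqref{cumulant} read
\begin{equation}
\label{gen}
\Delta e^{s/\hbar} = \hbar^{-1} L(s)\, e^{s/\hbar}, \qquad
f(e^{s/\hbar}) = e^{f_*(s)/\hbar}.
\end{equation}
A map $f$ is admissible if and only if $f_*$ involves no negative
powers of $\hbar$, and then $(gf)_*(s) = g_*(f_*(s))$ for any
admissible $g$. Hence $\BVi$-algebras and $\BVi$-morphisms form a
category, which we denote by $\cBi$. Its subcategory of dg BV algebras
and strict morphisms is denoted by $\cB$.

\begin{lm}
\label{defect}
Let $f$ be admissible, and let $\Delta$ and $\Delta'$ satisfy the
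axioms of a $\BVi$ operator, except possibly that of squaring to zero.
Then $E := \Delta' f - f \Delta$ satisfies
\[
E(e^{s/\hbar}) = \hbar^{-1} \Theta(s)\, f(e^{s/\hbar}), \qquad
\text{where} \quad \Theta(s) := L'(f_*(s)) - Df_*(s; L(s)).
\]
In particular, $\Theta$ involves no negative powers of $\hbar$.
\end{lm}

\begin{proof}
  Replacing $s$ with $s + tv$, $t^2 = 0$, in the second equation of
  \eqref{gen} gives $f(v e^{s/\hbar}) = Df_*(s;v) f(e^{s/\hbar})$.
  Take $v = L(s)$ and use the first equation of \eqref{gen} for
  $\Delta$ and for $\Delta'$.
\end{proof}

The second formula in the next lemma is that of Leonov and Shiryaev
\cite{ls}. Its consequence for free algebras is contained in
\cite{bandiera}.

\begin{lm}
\label{products}
Divide $[n]$ into nonempty consecutive intervals $I_1, \dots, I_r$,
and let $m_i = u_{I_i}$ for some $u_1, \dots, u_n \in V$. Then
\begin{align}
\label{koszul-prod}
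\Phi_r(\Delta)(m_1, \dots, m_r) &= \sum_B \pm \Phi_{\abs B}(\Delta)
(\mathbf u_B)\, u_{[n] \setminus B},\\
\label{cumulant-prod}
\kappa_r(f)(m_1, \dots, m_r) &= \sum_\pi \pm \prod_{B \in \pi}
\kappa_{\abs B}(f)(\mathbf u_B).
\end{align}
The first sum is over the subsets meeting every $I_i$. The second is
over the partitions whose join with $\{I_1, \dots, I_r\}$ has a single
block. For $r \ge 2$, both $\Phi_r$ and $\kappa_r$ vanish when one of
their arguments is $1$.

Consequently, if $V = S(U)$, it suffices to check the congruences
modulo $\hbar^{n-1}$ on arguments from $U$. In particular, $f \mapsto
f_*|_U$ is a bijection from the admissible maps to the sequences of
maps $S^n(U) \to V'[[\hbar]]$ of degree $2 - 2n$.
\end{lm}

\begin{proof}
  Expand $\Delta(u_1 \cdots u_n)$ by \eqref{koszul} and sort the
  subsets $B$ according to which intervals they meet. This shows that
  the right-hand sides of \eqref{koszul-prod} obey the recursion that
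  defines the left-hand sides. For \eqref{cumulant-prod}, sort the
  partitions in \eqref{cumulant} by their join with $\{I_1, \dots,
  I_r\}$. The statement about $1$ follows from \eqref{gen}, because
  adding a multiple of $1$ to $s$ multiplies $e^{s/\hbar}$ by a
  scalar. Finally, $\abs B \ge r$ in \eqref{koszul-prod} and $\sum_{B
    \in \pi} (\abs B - 1) \ge r-1$ in \eqref{cumulant-prod}, while on
  $S(U)$ Equation \eqref{cumulant} defines $f$ from arbitrary
  cumulants on $U$.
\end{proof}

\begin{rem}
  For a free source, \eqref{cumulant} is the exponential of \cite{cl},
  so the morphisms of $\cBi$ are exactly the exponentials of the
  $\BVi$-morphisms of \cite[Definition~4.3]{bv}.
\end{rem}

\section{From homotopy Lie algebras to homotopy BV algebras and back}
\label{s-adj}

We describe an $\Li$-algebra $\g$ in terms of $U = \g[-1]$, which
differs from the usual $\g[1]$ by an even shift. The structure
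consists of maps $l_n: S^n(U) \to U$ of degree $3-2n$ with $Dl(s;
l(s)) = 0$. An $\Li$-morphism consists of maps $\varphi_n: S^n(U) \to
U'$ of degree $2-2n$ with
\begin{equation}
\label{Lmor}
l'(\varphi(s)) = D\varphi(s; l(s)),
\end{equation}
and it is a weak equivalence if $\varphi_1$ is a quasi-isomorphism.
This category is denoted by $\cLi$. If $l_n$ and $\varphi_n$ are
allowed to take values in $U[[\hbar]]$ and $U'[[\hbar]]$, we obtain
the category of $\Li$-algebras $\g = U[[\hbar]][1]$ \emph{over
  $k[[\hbar]]$}.

Given such an algebra, let $C_\hbar \g$ be the algebra $S(U)$ with the
operator
\[
\Delta(u_1 \cdots u_n) := \sum_{\emptyset \ne B \subset [n]} \pm
\hbar^{\abs B - 1} l_{\abs B}(\mathbf u_B)\, u_{[n] \setminus B}.
\]
It is a $\BVi$-algebra, see \cite{braun-lazarev} and
\cite[Section~2]{bv}. Its classical limit is the symmetric algebra of
the complex $(U, l_1 \bmod \hbar)$. Conversely, for a $\BVi$-algebra
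$V$, the brackets $L_n$ make $K_\hbar V := V[[\hbar]][1]$ into an
$\Li$-algebra over $k[[\hbar]]$, see \cite[Corollary~3.2]{bv}. By
Lemma~\ref{defect}, setting $K_\hbar f := f_*$ makes $K_\hbar$ a
functor. Since $L_n$ restricts to $l_n$ on $U \subset S(U)$, the
inclusion is a linear $\Li$-morphism $\eta: \g \to K_\hbar C_\hbar
\g$.

\begin{prop}[cf.\ {\cite[Section~5]{bv}} and \cite{bandiera}]
\label{adj}
The map $f \mapsto K_\hbar f \circ \eta$ is a bijection
\[
\Hom_{\cBi}(C_\hbar \g, V) \cong \Hom_{\Li/k[[\hbar]]}(\g, K_\hbar V).
\]
Thus $C_\hbar$ is a functor left adjoint to $K_\hbar$.
\end{prop}

\begin{proof}
  By Lemma~\ref{products}, admissible maps $f$ correspond to sequences
  $\varphi = f_*|_U$. The operator $\Delta' f - f \Delta$ vanishes if
  and only if it vanishes on $e^{s/\hbar}$ for all points $s$ of $U$.
  By Lemma~\ref{defect}, this is Equation \eqref{Lmor}.
\end{proof}

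Explicitly, $(C_\hbar \varphi)(e^{s/\hbar}) = e^{\varphi(s)/\hbar}$,
and the counit $C_\hbar K_\hbar V = S(V) \to V$ is the multiplication
map. Let us compose this adjunction with extension and restriction of
scalars. We get adjoint functors
\[
C: \cLi \rightleftarrows \cBi : K, \qquad C\g = S(\g[-1]), \quad KV =
V[[\hbar]][1],
\]
where $KV$ is now an $\Li$-algebra over $k$. The algebras $C\g$ and
the morphisms $C\varphi$ are the \emph{pure} ones of \cite{bv}.

\begin{coro}
\label{derived}
The functors $C$ and $K$ preserve weak equivalences and induce an
adjunction $C: \cLi\Wi \rightleftarrows \cBi\Wi : K$.
\end{coro}

\begin{proof}
  We have $(C\varphi)_0 = S(\varphi_1)$, and $S$ preserves
  quasi-isomorphisms in characteristic zero. If $f_0$ is a
  quasi-isomorphism, the cone of $f$ is $\hbar$-adically complete with
  acyclic graded pieces, hence acyclic. The unit, the counit and the
  triangle identities then descend to the localizations.
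\end{proof}

\section{From homotopy BV algebras to dg BV algebras}
\label{s-rect}

\begin{thm}
\label{rect}
There exist functors $Q: \cBi \to \cBi$ and $R: \cBi \to \cB$,
together with
\begin{enumerate}
\item weak equivalences $V \leftarrow QV \to RV$, natural with respect
  to all $\BVi$-morphisms, and
\item for each dg BV algebra $A$, a strict weak equivalence $RA \to
  A$, natural with respect to strict morphisms.
\end{enumerate}
Consequently, the inclusion $\cB \subset \cBi$ induces an equivalence
of $\infty$-categories
\[
\cB\Wi \xrightarrow{\ \sim\ } \cBi\Wi,
\]
with inverse induced by $R$.
\end{thm}

\begin{coro}
  Two dg BV algebras are connected by a zigzag of
  $\BVi$-quasi-isomorphisms, through arbitrary $\BVi$-algebras, if and
  only if they are connected by a zigzag of ordinary
  quasi-isomorphisms of dg BV algebras.
\end{coro}

For a single $\BVi$-quasi-isomorphism $A \to A'$, the zigzag is $A
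\leftarrow RA \to RA' \to A'$.

Recall the corresponding fact for $\Li$-algebras
\cite[Section~11.4]{lv}. The cobar construction of the coalgebra
$S(\g[1])$ is a dg Lie algebra, which turns $\Li$-morphisms into
homomorphisms, and the canonical $\Li$-morphism from $\g$ to it is a
weak equivalence. Hence $\cLi\Wi$ is the $\infty$-category of dg Lie
algebras. For a dg BV algebra $A$, write $\{-,-\} :=
\Phi_2(\Delta_2)$. The brackets of $KA$ are $L_1 = d + \hbar
\Delta_2$, $L_2 = \{-,-\}$, and $L_n = 0$ for $n \ge 3$. Thus $C$ and
$K$ restrict to functors between dg Lie and dg BV algebras with
ordinary homomorphisms, and we obtain the following statement.

\begin{coro}
  The adjunction of Corollary~\ref{derived} is an adjunction between
  the $\infty$-categories of dg Lie algebras and of dg BV algebras.
  The left adjoint is the Chevalley-Eilenberg dg BV algebra, and the
  right adjoint sends $A$ to the dg Lie algebra $(A[[\hbar]][1], d +
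  \hbar \Delta_2, \{-,-\})$.
\end{coro}

The proof of the theorem takes three steps. We first rectify the
algebras $C_\hbar \g$ by a universal construction. We then show that
simplicial $\BVi$-algebras can be realized compatibly with non-strict
morphisms. Finally, we resolve an arbitrary algebra by the comonad of
Proposition~\ref{adj}.
\smallskip

\noindent
\emph{Step} 1. The universal dg BV algebra.

\begin{prop}
\label{universal}
For every $\Li$-algebra $\g$ over $k[[\hbar]]$, there are a dg BV
algebra $P\g$ and a weak equivalence $\iota: C_\hbar \g \to P\g$ such
that, for each dg BV algebra $A$, composition with $\iota$ is a
bijection
\[
\Hom_{\cB}(P\g, A) \cong \Hom_{\cBi}(C_\hbar \g, A).
\]
\end{prop}

\begin{proof}
  By Proposition~\ref{adj}, a $\BVi$-morphism $C_\hbar \g \to A$ is
  the same as a solution of
  \begin{equation}
  \label{MC}
  (d + \hbar \Delta_2) \varphi(s) + \tfrac12 \{\varphi(s),
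  \varphi(s)\} = D\varphi(s; l(s)).
  \end{equation}
  Expand $\varphi = \sum_{j \ge 0} \hbar^j \varphi^j$ and $l = \sum_{j
    \ge 0} \hbar^j l^j$, so that $\varphi^j_n: S^n(U) \to A$ has
  degree $2-2n-2j$. With $\varphi^{-1} := 0$, Equation \eqref{MC}
  becomes
  \begin{equation}
  \label{MCj}
  d \varphi^j(s) = - \Delta_2 \varphi^{j-1}(s) - \frac12 \sum_{a+b=j}
  \{\varphi^a(s), \varphi^b(s)\} + \sum_{a+b=j} D\varphi^a(s; l^b(s)).
  \end{equation}

  For $n \ge 1$ and $j \ge 0$, let $Y^j_n$ be a copy of $S^n(U)$,
  shifted so that the identity is a map $\varphi^j_n: S^n(U) \to
  Y^j_n$ of degree $2-2n-2j$. Let $P\g$ be the free BV algebra, with
  operator $\Delta_2$, on $Y = \bigoplus Y^j_n$. Let $d$ be the unique
  derivation of $P\g$ that anticommutes with $\Delta_2$ and is given
  on $Y$ by \eqref{MCj}.

  We claim that $d^2 = 0$. Multilinear maps from $U$ to $P\g[[\hbar]]$
  form a shifted graded Lie algebra under convolution. The operator
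  $\mathcal D$ on it, induced by $d + \hbar \Delta_2$ and by the
  codifferential of $\g$, is a derivation, and $\mathcal D^2$ is
  composition with $(d + \hbar \Delta_2)^2 = d^2$. Equation \eqref{MC}
  holds by construction and says that $\mathcal D \varphi + \frac12
  \{\varphi, \varphi\} = 0$. Applying $\mathcal D$ and using the
  Jacobi identity $\{\varphi, \{\varphi, \varphi\}\} = 0$, we get $d^2
  \varphi = 0$. So the derivation $d^2$ vanishes on $Y$. It commutes
  with $\Delta_2$ and is therefore zero.

  Thus $P\g$ is a dg BV algebra, and the tautological solution
  $\varphi$ defines $\iota$. A homomorphism of BV algebras $P\g \to A$
  is an arbitrary family of maps $\varphi^j_n: S^n(U) \to A$ of the
  right degrees, and it commutes with $d$ exactly when \eqref{MCj}
  holds. This is the universal property.

  It remains to show that $\iota$ is a weak equivalence. The free BV
  algebra on $Y$ is the free Gerstenhaber algebra on $Y \oplus
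  \Delta_2 Y$, see \cite{getzler-bv,gctv}. That is, $P\g = S(\fL)$,
  where $\fL$ is the free shifted Lie algebra on $Y \oplus \Delta_2
  Y$. The operator $\Delta_2$ preserves $\fL$, and so does $d$, by
  \eqref{MCj}. The map $\iota_0$ is $S(\varphi^0_1)$. It therefore
  suffices to prove that $\varphi^0_1: (U, l^0_1) \to (\fL, d)$ is a
  quasi-isomorphism.

  Let $\fL^0 \subset \fL$ be the Lie subalgebra generated by $Y^0 =
  \bigoplus_n Y^0_n$. By \eqref{MCj} for $j = 0$, it is closed under
  $d$ and is, up to a shift, the cobar construction associated with
  the $\Li$-algebra $\g/\hbar\g$. As recalled above, $\varphi^0_1: U
  \to \fL^0$ is then a quasi-isomorphism.

  To compare $\fL^0$ with $\fL$, give $Y^j_n$ weight $n-1+j$ and
  $\Delta_2 Y^j_n$ weight $n+j$, and extend additively to $\fL$. Then
  $\Delta_2$ raises weight by one. Consider the $n$-linear component
  of \eqref{MCj}. The first term on the right has the same weight as
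  the left-hand side. The brackets have weight smaller by one. A term
  of the last sum involving $l^b_r$ has weight smaller by $r-1+b$.
  Hence $d$ preserves the increasing filtration by weight, and the
  associated graded complex is the free Lie algebra on the complex $Y
  \oplus \Delta_2 Y$, whose differential consists of the one induced
  by $l^0_1$ and of the isomorphisms $Y^j_n \to \Delta_2 Y^{j-1}_n$,
  $j \ge 1$. This complex is the direct sum of $Y^0$ and of cones of
  isomorphisms. Since the free Lie algebra functor preserves
  quasi-isomorphisms, $\fL^0 \to \fL$ is a quasi-isomorphism on
  associated graded complexes. The filtrations are exhaustive and
  bounded below, so $\fL^0 \to \fL$ is a quasi-isomorphism.
\end{proof}

By the universal property, \emph{every} $\BVi$-morphism $f: C_\hbar \g
\to C_\hbar \g'$, whether or not it comes from an $\Li$-morphism,
induces a unique strict morphism $Pf: P\g \to P\g'$ with $Pf \circ
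\iota = \iota \circ f$. Uniqueness makes $f \mapsto Pf$ compatible
with composition.
\smallskip

\noindent
\emph{Step} 2. Realization. For a simplicial graded vector space
$X_\bullet$, let $\abs X := \bigoplus_{p \ge 0} N_p(X)[p]$ be the
normalized chain complex, with boundary $\partial$.

\begin{lm}
\label{realization}
Let $V_\bullet$ be a simplicial $\BVi$-algebra whose faces and
degeneracies are strict. Then $\abs V$ with the shuffle product is a
$\BVi$-algebra, and it is a dg BV algebra if all the $V_p$ are. A
simplicial map $f: V_\bullet \to V'_\bullet$ between such objects,
whose components are arbitrary $\BVi$-morphisms, functorially induces
a $\BVi$-morphism $\abs V \to \abs{V'}$. The latter is strict, or a
weak equivalence, if all the components of $f$ are.
\end{lm}

\begin{proof}
  The Eilenberg-Zilber shuffle map $\nabla$ makes $X \mapsto \abs X$ a
  lax symmetric monoidal functor, and it is natural, with Koszul
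  signs, for simplicial maps of any degree. Therefore a simplicial map
  $\theta: X^{\otimes n} \to X'$ gives a map $\theta^\sharp :=
  \abs\theta \circ \nabla: \abs X^{\otimes n} \to \abs{X'}$, which
  graded commutes with $\partial$. The assignment $\theta \mapsto
  \theta^\sharp$ is linear and respects composition and permutation of
  arguments. The shuffle product is obtained in this way from the
  product of $V_\bullet$.

  Since the faces and degeneracies are strict, each coefficient
  $\Delta_n$ and each coefficient $f_w$ is a simplicial map. So we can
  form $\Delta^\sharp$ and $f^\sharp$ coefficient by coefficient. By
  \eqref{koszul} and \eqref{cumulant}, every coefficient of a Koszul
  bracket or a cumulant is a finite linear combination of composites
  of these maps, products and permutations. Hence
  \[
  \Phi_n(\Delta^\sharp) = \Phi_n(\Delta)^\sharp, \qquad
  \kappa_n(f^\sharp) = \kappa_n(f)^\sharp,
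  \]
  and both are divisible by $\hbar^{n-1}$. The boundary $\partial$ is
  a derivation that anticommutes with $\Delta^\sharp$ and commutes
  with $f^\sharp$. So $\partial + \Delta^\sharp$ is a $\BVi$ operator
  and $f^\sharp$ is a $\BVi$-morphism.

  If the components of $f_0$ are quasi-isomorphisms, so are the maps
  $N_p(f_0)$, which are their direct summands. The filtration of $\abs
  V$ by $p$ is exhaustive and bounded below, so $f_0^\sharp$ is a
  quasi-isomorphism. The remaining assertions are clear.
\end{proof}

\noindent
\emph{Step} 3. The resolution.

\begin{proof}[Proof of Theorem~\ref{rect}]
  Let $T := C_\hbar K_\hbar$. This is a comonad on $\cBi$, so it gives
  a simplicial object $T^{\bullet+1} V$ augmented over $V$, functorial
  with respect to all $\BVi$-morphisms. The classical limit of $TV$ is
  $S(V,d)$. The counit $S(V) \to V$ is the multiplication, and the
  comultiplication $S(V) \to S(S(V))$ is induced by the inclusion $V
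  \subset S(V)$. Both are strict. For a strict morphism $g$, the
  morphism $Tg = S(g)$ is strict as well. Thus all faces and
  degeneracies of $T^{\bullet+1} V$ are strict, and
  Lemma~\ref{realization} defines a functor
  \[
  QV := \abs{T^{\bullet+1} V}.
  \]
  A constant simplicial object realizes to its value, so the
  augmentation gives a natural morphism $QV \to V$. In the classical
  limit we have the standard resolution $S^{\bullet+1}(V,d) \to
  (V,d)$. It has an extra degeneracy consisting of chain maps, namely
  the inclusions $X \subset S(X)$. Hence $QV \to V$ is a weak
  equivalence.

  Now $T^{p+1} V = C_\hbar(K_\hbar T^p V)$, so Step~1 applies in every
  simplicial degree. The algebras $P_p V := P(K_\hbar T^p V)$ form a
  simplicial object of $\cB$. A $\BVi$-morphism $f: V \to V'$ induces
  the strict simplicial map $P(T^{\bullet+1} f)$. The maps $\iota$
  form a natural simplicial map $T^{\bullet+1} V \to P_\bullet V$
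  whose components are weak equivalences. By Lemma~\ref{realization},
  \[
  RV := \abs{P_\bullet V}
  \]
  is a functor $\cBi \to \cB$, and $\iota^\sharp: QV \to RV$ is a
  natural weak equivalence. This proves~(1).

  If $A$ is a dg BV algebra, the augmentation $T^{p+1} A \to A$
  factors through a unique strict morphism $P_p A \to A$. By
  uniqueness, these morphisms commute with faces and degeneracies and
  are natural with respect to strict morphisms of $A$. They realize to
  a strict morphism $RA \to A$ whose composite with $QA \to RA$ is the
  weak equivalence $QA \to A$. This proves~(2).

  By (1), the functor $R$ preserves weak equivalences. By (1) and (2),
  its composites with the inclusion are connected to the identity
  functors by natural weak equivalences.
\end{proof}

\section{Homotopies of morphisms}
\label{s-maps}

Theorem~\ref{rect} replaces $\BVi$-morphisms with zigzags. We now ask
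when a zigzag can be replaced with a $\BVi$-morphism.

\begin{df}
  A dg algebra is \emph{Sullivan} if it is of the form $S(U)$, where
  $U$ has a well-ordered homogeneous basis $(u_i)$ such that $du_i$
  lies in the subalgebra generated by the $u_j$ with $j < i$. A
  $\BVi$-algebra is \emph{Sullivan} if its classical limit is.
\end{df}

No condition is imposed on $\Delta_n$ for $n \ge 2$. Every $C\g$ is
Sullivan: order a basis of $\g[-1]$ so that a basis of the cocycles
comes first.

Let $\Omega_n$ be the dg algebra of polynomial forms on the
$n$-simplex. For a $\BVi$-algebra $A$, the algebra $A \otimes
\Omega_n$ with the operator $\Delta \otimes 1 + 1 \otimes d$ is a
$\BVi$-algebra. It is functorial in $A$, because the cumulants of $g
\otimes \id$ are the $\Omega_n$-multilinear extensions of those of
$g$. Its simplicial operators are strict weak equivalences. Define a
simplicial set
\[
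\Hom_\bullet(V, A) := \Hom_{\cBi}(V, A \otimes \Omega_\bullet),
\]
and call two $\BVi$-morphisms \emph{homotopic} if they are the ends of
a $1$-simplex.

\begin{thm}
\label{maps}
Let $V$ be a Sullivan $\BVi$-algebra and $A$ any $\BVi$-algebra. Then
$\Hom_\bullet(V,A)$ is a Kan complex, naturally equivalent to the
mapping space from $V$ to $A$ in $\cBi\Wi$. In particular, the
morphisms from $V$ to $A$ in $\Ho \cBi$ are the homotopy classes of
$\BVi$-morphisms.
\end{thm}

\begin{thm}
\label{transfer}
Let $A$ be a $\BVi$-algebra and $q: (V,d) \to (A,d)$ a
quasi-isomorphism from a Sullivan dg algebra. Then $d$ extends to a
$\BVi$ operator on $V$, and $q$ extends to a weak equivalence $V \to
A$.
\end{thm}

Every dg algebra receives a quasi-isomorphism from a Sullivan algebra
\cite{hinich}. Together with Theorem~\ref{rect}, the two theorems
therefore give an explicit description of the homotopy category.

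\begin{coro}
  The homotopy category of dg BV algebras is equivalent to the
  category of Sullivan $\BVi$-algebras and homotopy classes of
  Cieliebak-Latschev morphisms. A weak equivalence between Sullivan
  $\BVi$-algebras has a homotopy inverse.
\end{coro}

\begin{ex}
  Freeness alone is not enough. Let $V = S(x,y,z)$ with generators of
  degree one, $\Delta = d$, and $dx = yz$, $dy = zx$, $dz = xy$. Let
  $V' = S(t)$ with $\abs t = 3$ and $\Delta = 0$. Then $t \mapsto xyz$
  is a weak equivalence $V' \to V$. For any $\BVi$-morphism $f: V \to
  V'$, the map $f_0$ kills $x$, $y$ and $z$, so $f$ is not a weak
  equivalence.
\end{ex}

Both theorems are proved by solving the equations one coefficient at a
time. Fix a Sullivan basis of $U$. A \emph{monomial} is a nonzero
product $m = u_{i_1} \cdots u_{i_n}$ with $n \ge 1$ and $i_1 \ge \dots
\ge i_n$, and $n$ is its \emph{length}. Order the monomials
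lexicographically, a proper initial segment being smaller. This is a
well-ordering. Proper divisors of $m$ precede $m$, and $dm$ is a
linear combination of $1$ and monomials preceding $m$.

Consider the pairs $(w,m)$ with $w \ge 0$, well-ordered first by $w$
and then by $m$. Call $(w,m)$ a \emph{cell} if the length of $m$ is at
most $w+1$. By Lemma~\ref{products}, an admissible map $f: V[[\hbar]]
\to A[[\hbar]]$ is the same as an arbitrary family of
\emph{coordinates}
\[
x_c \in A^{\abs m - 2w}, \qquad c = (w,m) \text{ a cell},
\]
where $x_c$ is the coefficient of $\hbar^w$ in $\kappa_n(f)(u_{i_1},
\dots, u_{i_n})$. We say that a map $E = \sum \hbar^w E_w$
\emph{vanishes at} $(w,m)$ if $E_w(m) = 0$.

\begin{lm}
\label{cells}
Let $\Delta$ extend $d$ and satisfy the axioms of a $\BVi$ operator on
$V$, except possibly $\Delta^2 = 0$. Let $f$ be admissible, and put $E
:= \Delta^A f - f \Delta$.
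\begin{enumerate}
\item If $c = (w,m)$ is a cell, then $E_w(m) = dx_c - o_c$, where
  $o_c$ depends only on the coordinates at earlier cells.
\item If $E$ vanishes at all cells preceding a pair $(w,m)$, then it
  vanishes at all pairs preceding $(w,m)$. If, moreover, $(w,m)$ is
  not a cell, then $E_w(m) = 0$.
\item If $\Delta^2 = 0$ and $E$ vanishes at all cells preceding
  $(w,m)$, then $dE_w(m) = 0$.
\end{enumerate}
\end{lm}

\begin{proof}
  By \eqref{cumulant}, $f_w(m)$ is the sum of $x_{(w,m)}$, if $(w,m)$
  is a cell, and of a polynomial in coordinates $x_{(w',m')}$, where
  $w' \le w$ and $m'$ is a proper divisor of $m$. Now $E_w(m)$ is the
  sum of $df_w(m) - f_w(dm)$ and of terms involving only $f_{w'}$ with
  $w' < w$. This gives (1).

  For (2), transfinite induction reduces us to showing that $E_w(m) =
  0$ when $E$ vanishes at all earlier pairs and $(w,m)$ is not a cell.
  Define $\theta$ on $S^n(U)$ to be $\hbar^{n-1} \Theta_n$, with
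  $\Theta$ as in Lemma~\ref{defect}. That lemma says that
  \[
  E(a_1 \cdots a_n) = \sum_{\emptyset \ne B \subset [n]} \pm
  \theta(a_B) f(a_{[n] \setminus B}), \qquad a_i \in U.
  \]
  So $E_{w'}(m') - \theta_{w'}(m')$ is a sum of multiples of the
  values of $\theta$ at pairs preceding $(w',m')$. By induction,
  $\theta$ vanishes at all pairs preceding $(w,m)$, and $E_w(m) =
  \theta_w(m)$. This is zero, because $\theta(m)$ is divisible by
  $\hbar^{n-1}$, where the length $n$ of $m$ exceeds $w+1$.

  For (3), note that $\Delta^A E + E \Delta = 0$ and $E(1) = 0$. By
  (2), $E \equiv 0 \pmod{\hbar^w}$. The coefficient of $\hbar^w$ gives
  $dE_w(m) = -E_w(dm)$, which is zero by (2) again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maps}]
  We first show that $F(A) := \Hom_\bullet(V,A)$ is a Kan complex and
  that $F$ takes a weak equivalence $g: A \to A'$ to a homotopy
  equivalence.

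  For an initial segment $J$ of the set of cells, let $\cX_J(A)$ be
  the simplicial set of families $(x_c)_{c \in J}$ in $A \otimes
  \Omega_\bullet$ such that $dx_c = o_c$ for all $c \in J$. For $J =
  \emptyset$ this is a point. For the set of all cells it is $F(A)$,
  by Lemma~\ref{cells}(2). At a limit stage, $\cX_J$ is the inverse
  limit of the preceding stages.

  Suppose $J' = J \cup \{c\}$, where $c = (w,m)$ is the next cell, and
  put $p = \abs m - 2w$. Write $Z^p$ for the cocycles of degree $p$.
  By Lemma~\ref{cells}(3), $o_c$ is a simplicial map $\cX_J(A) \to
  Z^{p+1}(A \otimes \Omega_\bullet)$. The map $\cX_{J'}(A) \to
  \cX_J(A)$ is the pullback along $o_c$ of
  \[
  d: (A \otimes \Omega_\bullet)^p \to Z^{p+1}(A \otimes
  \Omega_\bullet).
  \]
  The cokernel of this homomorphism of simplicial vector spaces is the
  constant simplicial vector space $H^{p+1}(A,d)$. So it surjects onto
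  a union of connected components and is a Kan fibration. Hence
  $\cX_{J'}(A) \to \cX_J(A)$ is a Kan fibration. Its fiber over a
  vertex $x$ is empty if $[o_c(x)] \ne 0$ in $H^{p+1}(A,d)$, and is a
  torsor over $Z^p(A \otimes \Omega_\bullet)$ otherwise. It follows
  that all the $\cX_J(A)$ are Kan complexes.

  Since $(gf)_* = g_* \circ f_*$, the coordinate of $gf$ at $c$ is
  $g_0(x_c)$ plus a function of the earlier coordinates of $f$.
  Replacing $f$ with $gf$ replaces $E$ with $gE$. By
  Lemma~\ref{cells}(2), $g$ therefore induces a map of towers
  $\cX_J(A) \to \cX_J(A')$, and $[o_c(gx)] = g_0[o_c(x)]$. Thus the
  fibers over $x$ and $gx$ are either both empty or both nonempty. In
  the second case, the map between them is equivariant along
  \[
  g_0: Z^p(A \otimes \Omega_\bullet) \to Z^p(A' \otimes
  \Omega_\bullet).
  \]
  This is a homotopy equivalence, because $\pi_i Z^p(A \otimes
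  \Omega_\bullet) \cong H^{p-i}(A,d)$ naturally, see
  \cite{getzler-lie}. By transfinite induction, every $\cX_J(A) \to
  \cX_J(A')$ is a homotopy equivalence: at successor stages we compare
  fibers, and at limit stages we take limits of towers of fibrations.

  The rest is formal. For a functor $G$ from $\cBi$ to spaces, put
  \[
  (\Sing G)(A) := \hocolim_{n} G(A \otimes \Omega_n).
  \]
  The natural map $G \to \Sing G$ is an equivalence whenever $G$
  inverts weak equivalences. Let $h := \Hom_{\cBi}(V,-)$ and $M :=
  \Map_{\cBi\Wi}(V,-)$, so that $F = \Sing h$. Since $F$ inverts weak
  equivalences, the Yoneda lemma in $\cBi\Wi$ turns $\id_V \in F(V)$
  into a map $\alpha: M \to F$. The composite $h \to M \to F$ is the
  natural map $h \to \Sing h$. Applying $\Sing$ to $h \to M$, we get a
  map $\beta: F \to \Sing M \simeq M$. The composite $\beta\alpha$
  preserves $\id_V$, so it is homotopic to the identity. The composite
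  $\alpha\beta$ is identified with the result of applying $\Sing$ to
  $h \to \Sing h$, which at $A$ is the inclusion of the term $r = 0$
  in
  \[
  \hocolim_{r} \hocolim_{n} h(A \otimes \Omega_n \otimes \Omega_r)
  \simeq \hocolim_r F(A \otimes \Omega_r).
  \]
  This is an equivalence, because $F$ inverts weak equivalences. Hence
  $\alpha$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
  We seek $\Delta$ with $\Delta_1 = d$ and an admissible $f$ with $f_0
  = q$. The map $f$ is given by coordinates $x_c$ at the cells $c =
  (w,m)$ with $w \ge 1$. By Lemma~\ref{products}, an operator $\Delta$
  satisfying the order conditions is likewise given by arbitrary
  elements $y_c \in V$ of the appropriate degrees, where $y_c$ is the
  value of the Koszul bracket of $\Delta_{w+1}$ on the factors of $m$.
  Put $G := \Delta^2$ and $E := \Delta^A f - f\Delta$. Then
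  \begin{equation}
  \label{bianchi}
  \Delta G = G \Delta, \qquad \Delta^A E + E \Delta = -fG.
  \end{equation}
  The values $G_w(m)$ and $E_w(m)$ depend only on the coordinates at
  the cells up to $(w,m)$, and $G_0 = E_0 = 0$. Suppose that $G$ and
  $E$ vanish at all pairs preceding $(w,m)$, where $w \ge 1$.

  Assume first that $(w,m)$ is not a cell. Then $E_w(m) = 0$ by
  Lemma~\ref{cells}(2). The operator $G_w = \frac12 \sum_{i+j=w+2}
  [\Delta_i, \Delta_j]$ has order $\le w+1$ and kills $1$ and all
  proper divisors of $m$. So $G_w(m) = 0$ by \eqref{koszul}.

  Now assume that $c = (w,m)$ is a cell. Then
  \[
  G_w(m) = dy_c + a, \qquad E_w(m) = dx_c - q(y_c) + b,
  \]
  where $a$ and $b$ depend only on earlier coordinates. The
  coefficients of $\hbar^w$ in \eqref{bianchi} give $da = 0$ and $db +
  q(a) = 0$. So $(a,b)$ is a cocycle in the cone of $q$, which is
  acyclic, and we can choose $y_c$ and $x_c$ so that $G_w(m) = E_w(m)
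  = 0$. Transfinite induction yields $G = E = 0$.
\end{proof}

\section{Doing without purity}
\label{s-pure}

One cannot simply erase the word ``pure'' from
\cite[Theorem~4.8]{bv}, since $C$ is not full, even after
localization.

\begin{ex}
  Let $\g$ be the two-dimensional abelian Lie algebra, so that $C\g =
  S(x,y)$ with $\abs x = \abs y = 1$ and $\Delta = 0$. For $t \in k$,
  the map
  \[
  1 \mapsto 1, \qquad x, y \mapsto 0, \qquad xy \mapsto t\hbar
  \]
  is a $\BVi$-morphism $C\g \to k = C(0)$. These morphisms induce
  different maps on the cohomology of $K$, so they are distinct in
  $\Ho \cBi$. Only the one with $t = 0$ is pure. The example also
  shows that $K$ is not right adjoint to $C$ if only pure morphisms
  are allowed, so \cite[Corollary~5.2]{bv} should be understood in the
  form of Proposition~\ref{adj}.
\end{ex}

The right substitute for purity is a coaction. Recall that a
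\emph{coalgebra} over the comonad $CK$ is a $\BVi$-algebra $V$ with a
counital and coassociative $\BVi$-morphism $\rho: V \to CKV$. Each
$C\g$ is a coalgebra, with $\rho = C\eta$.

\begin{thm}
\label{comonadic}
\begin{enumerate}
\item The functor $\g \mapsto S(\g[-1])$ is an equivalence from $\cLi$
  to the category of $CK$-coalgebras in $\cBi$.
\item It induces an equivalence from $\cLi\Wi$ to the
  $\infty$-category of $CK$-coalgebras in $\cBi\Wi \simeq \cB\Wi$.
\item The $\BVi$-algebras $S(\g[-1])$ and $S(\g'[-1])$ are isomorphic
  in $\cBi$ if and only if $\g$ and $\g'$ are isomorphic in $\cLi$.
  They are connected by a zigzag of $\BVi$-quasi-isomorphisms if and
  only if $\g$ and $\g'$ are quasi-isomorphic.
\end{enumerate}
\end{thm}

Thus freeness and purity are conclusions. A $\BVi$-algebra with a
coaction is isomorphic to a pure one, and the $\BVi$-morphisms $C\g
\to C\g'$ respecting the coactions are exactly the pure morphisms.

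Parts (1) and (3) rest on a natural retraction of the unit. For $U =
\g[-1]$, let $p: S(U)[[\hbar]] \to U$ be the map that sets $\hbar = 0$
and projects onto $S^1(U)$.

\begin{lm}
\label{retraction}
The map $p$ is a linear $\Li$-morphism $p_\g: KC\g \to \g$. It
satisfies $p_\g \eta = \id$, and $p_{\g'} \circ KC\varphi = \varphi
\circ p_\g$ for every $\Li$-morphism $\varphi: \g \to \g'$.
\end{lm}

\begin{proof}
  We must show that
  \[
  p L_r(m_1, \dots, m_r) = l_r(pm_1, \dots, pm_r), \quad
  p (KC\varphi)_r(m_1, \dots, m_r) = \varphi_r(pm_1, \dots, pm_r).
  \]
  All terms vanish if some $m_i$ is $1$ or a multiple of $\hbar$. So
  let the $m_i$ be nonempty products of elements of $U$, with $n$
  factors $u_1, \dots, u_n$ in total. The brackets $l$ and the
  components of $\varphi$ take values in $U$ and $U'$. Hence the only
  term of \eqref{koszul-prod} that is linear in the generators has $B
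  = [n]$, and the only such term of \eqref{cumulant-prod} has $\pi =
  \{[n]\}$. After division by $\hbar^{r-1}$, these terms are
  $\hbar^{n-r} l_n(u_1, \dots, u_n)$ and $\hbar^{n-r} \varphi_n(u_1,
  \dots, u_n)$. They survive at $\hbar = 0$ only if $n = r$, that is,
  if each $m_i$ lies in $U$.
\end{proof}

The passage from a natural retraction of the unit to comonadicity is a
known pattern, see \cite{mesablishvili}. We include the argument.

\begin{proof}[Proof of Theorem~\ref{comonadic}]
  (1) Idempotents split in $\cLi$. Indeed, let $e$ be an idempotent
  $\Li$-morphism with linear part $e_1$, and put
  \[
  \psi(s) := e_1 e(s) + (1 - e_1)(s - e(s)).
  \]
  Then $\psi_1 = \id$ and $\psi \circ e = e_1 \circ \psi$. After the
  $\Li$ structure is transported along $\psi$, the morphism $e$
  becomes the linear idempotent $e_1$, which splits through its image.

  The functor $C$ reflects isomorphisms, because $(C\varphi)_0 =
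  S(\varphi_1)$ and an $\Li$-morphism with invertible linear part is
  invertible. By Beck's theorem, it remains to show that for each
  coalgebra $(V,\rho)$ the pair
  \[
  \eta,\ K\rho:\ X := KV \rightrightarrows X' := KCKV
  \]
  has an equalizer preserved by $C$. Put $v := K\rho$ and $e := p_X
  v$. Coassociativity says that $Cv \circ \rho = C\eta \circ \rho$.
  Using the naturality of $p$ twice, we obtain
  \[
  ve = p_{X'} \circ KCv \circ v = p_{X'} \circ KC\eta \circ v = \eta e.
  \]
  Hence $e^2 = p_X v e = p_X \eta e = e$. Write $e = ir$ with $ri =
  \id$. Then $\eta i = vi$, $p_X \eta = \id$, and $p_X v = ir$. So $i$
  is a split equalizer of the pair, and it is preserved by every
  functor.

  (2) Let $\mathcal D(k)$ be the derived $\infty$-category of $k$. Let
  $\omega$ denote either of the functors $\g \mapsto (\g[-1], l_1)$
  and $V \mapsto (V,d)$ from $\cLi\Wi$ and $\cBi\Wi$ to $\mathcal
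  D(k)$. By Theorem~\ref{rect} and its analogue for $\Li$-algebras,
  these are, up to a shift, the forgetful functors from dg Lie and dg
  BV algebras. Algebras over an operad in characteristic zero form a
  model category whose weak equivalences and fibrations are those of
  complexes \cite{hinich}. Hence both $\infty$-categories have all
  small limits, and $\omega$ preserves limits and reflects
  equivalences. Moreover, $\omega C = S \omega$, where $S$ is the
  symmetric algebra functor on $\mathcal D(k)$. The identity functor
  of $\mathcal D(k)$ is a retract of $S$, so $C$ reflects
  equivalences.

  By the dual of the Barr-Beck-Lurie theorem
  \cite[Theorem~4.7.3.5]{lurie}, it remains to show that $C$ preserves
  the limit of each cosimplicial object $\g^\bullet$ for which
  $C\g^\bullet$ is split. For such an object, $Y^\bullet :=
  S(\omega\g^\bullet) = \omega C\g^\bullet$ is split. Its limit is
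  therefore preserved by every functor, and in particular $S(\lim
  Y^\bullet) \to \lim S(Y^\bullet)$ is an equivalence. Since
  $\omega\g^\bullet$ is a retract of $Y^\bullet$, the map
  \[
  S(\lim \omega\g^\bullet) \to \lim S(\omega\g^\bullet)
  \]
  is a retract of an equivalence, hence an equivalence. It is the
  image under $\omega$ of the map $C(\lim \g^\bullet) \to \lim
  C\g^\bullet$, which is thus an equivalence as well.

  (3) The ``if'' statements hold because $C$ preserves isomorphisms
  and weak equivalences. For the converse, we use the following
  observation: if $\alpha: S(X) \to S(X')$ is any isomorphism of
  algebras, then its linear part $p\alpha|_X: X \to X'$ is an
  isomorphism. Indeed, let $\chi(x) \in k$ be the constant term of
  $\alpha(x)$, and let $\tau$ be the automorphism of $S(X)$ given by
  $x \mapsto x - \chi(x)$. Then $\alpha\tau$ is an isomorphism of
  augmented algebras, and it induces $p\alpha|_X$ on indecomposables.

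  For a $\BVi$-morphism $f: C\g \to C\g'$, Lemma~\ref{retraction}
  gives an $\Li$-morphism
  \[
  \varphi := p_{\g'} \circ Kf \circ \eta: \g \to \g', \qquad \varphi_1
  = p f_0|_U.
  \]
  If $f$ is an isomorphism, the observation applied to $f_0$ shows
  that $\varphi$ is an isomorphism. If $C\g$ and $C\g'$ are connected
  by a zigzag of weak equivalences, then by Theorem~\ref{maps} the
  zigzag is represented by a single $\BVi$-morphism $f$, and $H(f_0)$
  is an isomorphism. Since $H(S(U)) = S(H(U))$, the observation
  applied to $H(f_0)$ shows that $\varphi_1$ is a quasi-isomorphism.
\end{proof}

\end{document}
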